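\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\et}{\textup{\'et}}

\begin{document}

\title[The \'etale Brauer--Manin obstruction: a short construction]
{Insufficiency of the \'etale Brauer--Manin obstruction:
a short construction with trivial Albanese variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smeets proved that over every number field there is a smooth projective
fourfold with trivial Albanese variety which has no rational point,
although its \'etale Brauer--Manin set is non-empty. We give a short proof
of this theorem, which uses no Ch\^atelet surfaces and no Brauer groups of
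conic bundles. It works in every dimension $n\geq 2$. The basic example is
an ample surface in the blow-up of a threefold at its finitely many
rational points, meeting each exceptional plane in a union of lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k$, with ring of ad\`eles $\A_k$. For a place $v$ of
$k$, write $j_v\colon \Br(k_v)\to\mathbf{Q}/\mathbf{Z}$ for the local
invariant. The \emph{Brauer--Manin set} $X(\A_k)^{\Br}$ of a projective
$k$-scheme $X$, which may be singular, consists of the adelic points
$(P_v)$ such that
\[
\sum_v j_v(\alpha(P_v))=0\qquad
\text{for all }\alpha\in\Br(X)=H^2_{\et}(X,\mathbf{G}_m).
\]
A $k$-morphism $X\to Y$ sends $X(\A_k)^{\Br}$ into $Y(\A_k)^{\Br}$. An
adelic point $P$ belongs to the \emph{\'etale Brauer--Manin set}
$X(\A_k)^{\et,\Br}$ if every torsor $X'\to X$ under a finite $k$-group
scheme $G$ has a twist $X'_\sigma\to X$, with $\sigma\in Z^1(k,G)$, such
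that $P$ lifts to $X'_\sigma(\A_k)^{\Br}$. Both sets contain $X(k)$.

The second set was introduced by Skorobogatov \cite{Sk}. Poonen
\cite{Po2} showed that it can be non-empty for a smooth projective
threefold without rational points. His threefold is fibred over a curve
with finitely many rational points, and the fibres above those points
violate the Hasse principle. The surfaces of Harpaz and Skorobogatov
\cite{HS} and the quadric bundles of Colliot-Th\'el\`ene, P\'al and
Skorobogatov \cite{CPS} also dominate curves of positive genus.

Smeets \cite[\S 3]{Sm} obtained, over any number field, the first examples
with trivial Albanese variety. They are fourfolds, fibred in Ch\^atelet
surfaces over a Beauville surface. His proof needs a Ch\^atelet surface
violating the Hasse principle over the given field, a family containing it
with smooth and irreducible degeneracy locus, and a comparison of Brauer
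groups for the resulting conic bundle and its \'etale covers. The rational
points of the base are controlled by Faltings' theorem, through the
results of \cite{CSS} on double fibres.

We will prove Smeets' theorem more directly, and in every dimension
$n\geq2$ (Theorem \ref{main}). To our knowledge the case of surfaces is
new. One cannot go lower, since conics satisfy the Hasse principle. In
\S 2 we write down a threefold $B$ with trivial Albanese variety and with
$B(k)$ finite and non-empty. In \S 3 we write down a union of lines
$D\subset\PP^2_k$ with $D(k)=\emptyset$ and $D(\A_k)^{\Br}\neq\emptyset$.
We then blow up $B(k)$ and take a smooth ample surface $S$ which meets
every exceptional plane in $D$. It has no rational point. By the Lefschetz
theorem its \'etale covers come from $B$, so they are constant along $D$,
and therefore $D(\A_k)^{\Br}\subseteq S(\A_k)^{\et,\Br}$. Nothing has to
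be known about the Brauer group of $S$ or of its covers. In \S 4 we note
what the method gives for simply connected varieties.

Several of the ideas are borrowed. Prescribing the fibres above finitely
many rational points is Poonen's device, and using a free quotient of a
product of curves as the base is Smeets'. The curve $D$, the proof of
Proposition \ref{lines}, and the idea of taking the adelic point on a
singular subcurve are adapted from Harpaz and Skorobogatov
\cite[\S 3]{HS}, who use a grid of lines in $\PP^1\times\PP^1$. Lefschetz
theorems already underlie the conditional examples of \cite{SW} and
\cite{Po1}. What we add is the insertion of $D$ as a projectivized tangent
cone (Proposition \ref{surface}), which replaces the construction and the
study of a fibration.

\subsection*{Conventions and standard results}
A $k$-variety is \emph{nice} if it is smooth, projective and geometrically
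integral. We fix an embedding $k\subset\mathbf{C}$ and, for $X$ nice,
write $\pi_1(X)$ for the fundamental group of $X(\mathbf{C})$. It is
unchanged by blowing up points and by taking the product with a projective
space. The number $\dim\Alb(X)=\dim H^0(X,\Omega^1_X)$ is half the rank of
the abelianization of $\pi_1(X)$. Besides Faltings' theorem on curves of
genus at least $2$ \cite{Fa} and the reciprocity law for the Brauer group
of a number field, we use the following textbook results.

\begin{itemize}
\item[(a)] \emph{Chevalley--Weil} \cite[\S 4.2]{Se}. If $V\to W$ is a
finite \'etale morphism of nice $k$-varieties, there is a finite extension
$K/k$ such that all points of $W(k)$ lift to $V(K)$.
\item[(b)] \emph{Bertini} \cite[III.10.9.2]{Ha}. On a nice variety, a
general member of a linear system is smooth outside the base locus.
\item[(c)] \emph{Lefschetz} \cite[\S 3.1]{La}. A smooth ample divisor $S$
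on a nice variety $Y$ of dimension at least $3$ is nice, and
$\pi_1(S)\to\pi_1(Y)$ is an isomorphism.
\item[(d)] \emph{\'Etale covers.} If a morphism $X\to B$ of nice
$k$-varieties is an isomorphism on $\pi_1$, then pullback is an equivalence
between the categories of finite \'etale covers of $B$ and of $X$. This
is the Riemann existence theorem combined with the exact sequence
$1\to\pi_1^{\et}(X_{\bar k})\to\pi_1^{\et}(X)\to\mathrm{Gal}(\bar k/k)\to1$;
see \cite[IX.6.1, X.1.8, XII.5.2]{SGA1}. As the equivalence respects fibre
products, every torsor over $X$ under a finite $k$-group scheme $G$ is the
pullback of a $G$-torsor over $B$.
\end{itemize}

\section{An explicit threefold}

Let $C$ be the nice curve of genus $3$ over $k$ with affine equation
\[
y^2=x^8+1.
\]
The involution $(x,y)\mapsto(x,-y)$ acts as $-1$ on $H^0(C,\Omega^1_C)$,
which has the basis $x^j\,dx/y$ for $0\leq j\leq2$. The involution
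$(x,y)\mapsto(-x,-y)$ has no geometric fixed point. Indeed, $(0,0)$ is not
on $C$, and the two points at infinity, where $y/x^4=\pm1$, are exchanged.

Let the group
\[
\Gamma=\{(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in\{\pm1\}^3:
\varepsilon_1\varepsilon_2\varepsilon_3=1\}
\]
act on the $i$-th factor of $C^3$ by
$(x,y)\mapsto(\varepsilon_ix,\varepsilon_{i+1}y)$, with indices taken
modulo $3$. This imitates Igusa's free action of $(\mathbf{Z}/2)^2$ on a
product of three elliptic curves \cite{Ig}.

\begin{prop}\label{base}
The quotient $B=C^3/\Gamma$ is a nice threefold with trivial Albanese
variety, and $B(k)$ is finite and non-empty.
\end{prop}

\begin{proof}
A non-trivial element of $\Gamma$ has
$\varepsilon_i=\varepsilon_{i+1}=-1$ for some $i$, so it has no fixed point
on the $i$-th factor. Hence $\Gamma$ acts freely, $C^3\to B$ is finite
\'etale, and $B$ is nice.

For each $i$, some element of $\Gamma$ has
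$(\varepsilon_i,\varepsilon_{i+1})=(1,-1)$. It acts as $-1$ on the $i$-th
summand of $H^0(C^3,\Omega^1_{C^3})=H^0(C,\Omega^1_C)^{\oplus3}$. Therefore
$H^0(B,\Omega^1_B)=H^0(C^3,\Omega^1_{C^3})^\Gamma=0$.

The point $(0,1)\in C(k)$ gives a rational point of $B$. By (a), the set
$B(k)$ lies in the image of $C(K)^3$ for some number field $K$, and $C(K)$
is finite by Faltings' theorem.
\end{proof}

\section{Examples with trivial Albanese variety in dimension at least two}

We first construct the plane curve $D$. Choose distinct prime numbers
$p,q,r$, different from $3$ and unramified in $k$, and put
\[
f(t)=(t^3-p)(t^3-q)(t^3-pq)(t^3-p^2q)(t^4+rt+3pqr).
\]

\begin{lemm}\label{poly}
The five displayed factors are irreducible over $k$, and $f$ has a root in
every completion of $k$.
\end{lemm}

\begin{proof}
Each factor is Eisenstein at a prime of $k$ above $p$, $q$ or $r$. The
cubic factors have real roots, so it remains to find a root in
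$\mathbf{Q}_\ell$ for each prime $\ell$. By Hensel's lemma it suffices that
one of the factors have a simple root in $\mathbf{F}_\ell$. If
$\ell\mid 3pq$, then $0$ is a simple root of the quartic. Otherwise, since
$\mathbf{F}_\ell^\times/\mathbf{F}_\ell^{\times3}$ has order $1$ or $3$,
the class of $p$ is trivial or generates this group. So one of
$p,q,pq,p^2q$ is a non-zero cube modulo $\ell$, and the corresponding cubic
has a simple root.
\end{proof}

For a root $\theta$ of $f$ in an extension $F$ of $k$, let
$L_\theta\subset\PP^2_F$ be the line $x+\theta y+\theta^2z=0$. Let
$D\subset\PP^2_k$ be the reduced curve of degree $16$ given by
\[
\prod_{\theta\in\bar k,\ f(\theta)=0}(x+\theta y+\theta^2z)=0.
\]

\begin{prop}\label{lines}
We have $D(k)=\emptyset$ and $D(\A_k)^{\Br}\neq\emptyset$.
\end{prop}

\begin{proof}
A rational point of $D$ would give a non-zero polynomial over $k$ of degree
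at most $2$ vanishing at a root of $f$. This is excluded by Lemma
\ref{poly}.

For every place $v$, choose a root $\theta_v\in k_v$ of $f$ and a point
$P_v\in L_{\theta_v}(k_v)$. As $D$ is projective, $(P_v)$ is an adelic
point. We show that it is orthogonal to any $\alpha\in\Br(D)$.

Let $F$ be an extension of $k$ containing a root $\theta$ of $f$. Since
$\Br(\PP^1_F)=\Br(F)$, the pullback of $\alpha$ to $L_\theta$ is a constant
class $\alpha_F\in\Br(F)$. It does not depend on the root $\theta\in F$,
because any two lines in $\PP^2_F$ have a common $F$-point. Consequently
$\alpha_F$ restricts to $\alpha_{F'}$ for every extension $F'/F$. Note that
$\alpha(P_v)=\alpha_{k_v}$.

Now let $K/k$ be a finite extension containing a root of $f$. If $w$ is a
place of $K$ above $v$, then $\alpha_K$ and $\alpha_{k_v}$ both restrict to
$\alpha_{K_w}$. The reciprocity law for $\alpha_K$ therefore gives
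\[
0=\sum_w j_w(\alpha_{K_w})
 =\sum_v\sum_{w\mid v}[K_w:k_v]\,j_v(\alpha_{k_v})
 =[K:k]\sum_v j_v(\alpha(P_v)).
\]
We can take $[K:k]=3$ and also $[K:k]=4$. Hence
$\sum_v j_v(\alpha(P_v))=0$.
\end{proof}

The next step is purely geometric. All that it uses about $D$ is that it
is a reduced plane curve.

\begin{prop}\label{surface}
Let $B$ be a nice threefold over $k$ and let $T\subseteq B(k)$ be finite
and non-empty. There are a nice surface $S$ and a morphism $S\to B$ which
is an isomorphism on $\pi_1$ and whose fibre above each point of $T$ is
isomorphic to $D$.
\end{prop}

\begin{proof}
Let $\Phi(x,y,z)$ be the form defining $D$ and let $d$ be its degree. Let
$\mathcal{I}$ be the ideal sheaf of $T$ and let $\rho\colon Y\to B$ be its
blow-up. The exceptional divisor $E$ is the disjoint union of the fibres
$E_b\cong\PP^2_k$ for $b\in T$. Choose a very ample divisor $H$ on $B$ such
that $\rho^*H-E$ is very ample \cite[II.7.10]{Ha}. Then
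\[
m\rho^*H-jE=j(\rho^*H-E)+(m-j)\rho^*H
\]
is very ample whenever $m\geq j\geq1$.

By Serre vanishing we can fix $m>d$ with
$H^1(B,\mathcal{I}^{d+1}(mH))=0$, so that
\[
H^0(B,\mathcal{I}^d(mH))\longrightarrow
H^0(B,(\mathcal{I}^d/\mathcal{I}^{d+1})(mH))
\]
is surjective. Having chosen local parameters $x,y,z$ at each $b\in T$, we
thus find a divisor in $|mH|$ whose local equation at each $b$ is
$\Phi(x,y,z)$ plus terms of order greater than $d$. Its strict transform is
the zero scheme of a section $s$ of $\mathcal{O}_Y(m\rho^*H-dE)$, and it
meets each $E_b$ in the curve $\Phi=0$.

Let $e$ be the section of $\mathcal{O}_Y(E)$ defining $E$, and consider the
ample divisors
\[
S_u=\{s+eu=0\}\subset Y,\qquad
u\in U=H^0\bigl(Y,\mathcal{O}_Y(m\rho^*H-(d+1)E)\bigr).
\]
They all meet $E$ in the same scheme $\Delta$, which consists of one copy
of $D$ in each $E_b$. We check over $\bar k$ that $S_u$ is smooth for
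general $u$. Recall that $U$ has no base points.
\begin{itemize}
\item[$-$] The $S_u$ form a dense open subset of the linear system spanned
by $s$ and $eU$, which has no base point outside $E$. By (b), a general
$S_u$ is smooth outside $E$.
\item[$-$] At a smooth point of $\Delta$ every $S_u$ is smooth, since its
equation has non-zero differential even after restriction to $E$.
\item[$-$] Let $P$ be one of the finitely many singular points of $\Delta$.
In local trivializations, the differential of $s+eu$ at $P$ is
$\mathrm{d}s+u(P)\,\mathrm{d}e$, with $\mathrm{d}e\neq0$. It vanishes for
at most one value of $u(P)$, and a general $u$ avoids that value.
\end{itemize}
Since $k$ is infinite, there is a $u\in U$, defined over $k$, for which
$S=S_u$ is smooth. By (c), the surface $S$ is nice and
$\pi_1(S)\cong\pi_1(Y)\cong\pi_1(B)$. The fibre of $S\to B$ above $b\in T$
is $S\cap E_b\cong D$.
\end{proof}

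\begin{prop}\label{transfer}
Let $B$ be a nice threefold over $k$ with $B(k)$ finite and non-empty, and
let $n\geq2$. There is a nice $k$-variety $X$ of dimension $n$ with
$\pi_1(X)\cong\pi_1(B)$, $X(k)=\emptyset$ and
$X(\A_k)^{\et,\Br}\neq\emptyset$.
\end{prop}

\begin{proof}
Take $S\to B$ as in Proposition \ref{surface} with $T=B(k)$, and put
$X=S\times\PP^{n-2}_k$. The morphism $X\to B$ is an isomorphism on $\pi_1$.
Its fibre above any rational point is $D\times\PP^{n-2}_k$, so
$X(k)=\emptyset$ by Proposition \ref{lines}.

Fix $b\in B(k)$, an embedding $\iota\colon D\to X$ into the fibre above
$b$, and a point $P\in D(\A_k)^{\Br}$. Let $X'\to X$ be a torsor under a
finite $k$-group scheme $G$. By (d), it is the pullback of a $G$-torsor
$B'\to B$. Let $\sigma$ be a cocycle representing the fibre of $B'$ above
$b$. The twist $B'_\sigma$ then has a rational point $b'$ above $b$, and
\[
(\iota,b')\colon D\longrightarrow X\times_BB'_\sigma=X'_\sigma
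\]
is a $k$-morphism lifting $\iota$. It sends $P$ to a point of
$X'_\sigma(\A_k)^{\Br}$ above $\iota(P)$. As the torsor was arbitrary,
$\iota(P)\in X(\A_k)^{\et,\Br}$.
\end{proof}

The main theorem follows. The case $n=4$ is the theorem of
\cite[\S 3]{Sm}.

\begin{theo}\label{main}
For every number field $k$ and every $n\geq2$, there is a smooth,
projective, geometrically integral $k$-variety $X$ of dimension $n$, with
trivial Albanese variety, for which $X(k)=\emptyset$ and
$X(\A_k)^{\et,\Br}\neq\emptyset$.
\end{theo}

\begin{proof}
Apply Proposition \ref{transfer} to the threefold $B$ of Proposition
\ref{base}. From $\pi_1(X)\cong\pi_1(B)$ we get
$\dim\Alb(X)=\dim\Alb(B)=0$.
\end{proof}

\section{Simply connected surfaces and the $abc$ conjecture}

Geometrically simply connected examples over number fields have been
obtained under Lang's conjectures \cite{SW,Po1} and, in dimension $4$,
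under the $abc$ conjecture \cite[\S 4]{Sm}. Over certain global function
fields there are unconditional ones \cite{KPS}. Since Proposition
\ref{transfer} preserves the fundamental group, it also applies to this
question.

\begin{coro}\label{sc}
Suppose that there is a nice, geometrically simply connected $k$-variety
$V$ such that $V(k)$ is non-empty and not Zariski dense. Then for every
$n\geq2$ there is a nice, geometrically simply connected $k$-variety $X$ of
dimension $n$ with $X(k)=\emptyset$ and $X(\A_k)^{\Br}\neq\emptyset$.
\end{coro}

\begin{proof}
The variety $W=V^3$ is nice and geometrically simply connected, and the
Zariski closure $Z$ of $W(k)$ is non-empty of codimension at least $3$. If
$\dim W>3$, embed $W$ in a projective space and cut it with a general
quadric through a chosen point $w\in W(k)$. This linear system has no base
point other than $w$, and its general member is smooth at $w$. The section
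is therefore smooth by (b), and it contains no component of $Z$ of positive
dimension. Together with (c), this shows that it has all the properties
just listed for $W$. Repeating the step, we reach a geometrically simply
connected nice threefold whose set of rational points is finite and
non-empty. Proposition \ref{transfer} applies to it.
\end{proof}

Campana \cite[\S\S 4--5]{Ca} constructed a simply connected surface which
satisfies the hypothesis of Corollary \ref{sc} over a suitable number
field, provided that his orbifold Mordell conjecture holds. That conjecture
follows from the $abc$ conjecture by \cite[Appendix]{Sm}. We do not reprove
these two results, which play no part in Theorem \ref{main}. Combined with
the corollary, they show that the conditional example of \cite[\S 4]{Sm}
can also be taken to be a surface.

\end{document}
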